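\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cAS}{\mathcal{AS}}
\newcommand{\Ci}{\mathcal C^\infty}
\newcommand{\Co}{\mathcal C^\omega}
\newcommand{\Eo}{\mathcal E^{\{\omega\}}}
\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Spaces of arc-smooth maps via polynomial arcs}
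\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rainer proved that on simple fat closed subanalytic sets the smooth functions, the real analytic functions, and the functions in robust Braun--Meise--Taylor classes are recognized by curves. The resulting identities of function spaces are bornological isomorphisms, and exponential laws hold. We give a short common proof of these results. One explicit curve makes the bounds along a family of polynomial arcs uniform, and one Taylor coefficient along these arcs yields the partial derivatives of a given order. The proof also covers H\"older sets in all three classes.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Boman \cite{Bom}, smoothness of a function on an open subset of $\R^d$ can be tested by composing it with smooth curves. There are similar tests for real analyticity, due to Bochnak and Siciak \cite{BS}, and for non-quasianalytic Denjoy--Carleman classes \cite{KMR}. On a closed set $X$ the validity of such a test depends on the geometry. One calls $X$ \emph{fat} if its interior $X^\circ$ is dense in $X$, and \emph{simple} if every point of $X$ has arbitrarily small neighborhoods $U$ with $U\cap X^\circ$ connected.

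Convex sets were treated by Kriegl \cite{Kri}. Rainer \cite{R19,R22,R24} settled the smooth and the real analytic case for H\"older sets and for simple fat closed subanalytic sets. In \cite{R25} he added the Braun--Meise--Taylor classes $\Eo$ with \emph{robust} weight $\omega$, compared the topologies, and derived exponential laws. For a class $\cS$, let $\cAS$ denote the maps that are of class $\cS$ along $\cS$ curves; see Section~\ref{s:pre} for all definitions. The main results of \cite{R25} are contained in the following statement.

\begin{theorem}\label{t:main}
Let $\cS$ be $\Ci$, $\Co$, or $\Eo$ with $\omega$ a robust weight function. Let $E$ be a convenient vector space. Let each of $X,X_1,X_2$ be a H\"older set or a simple fat closed subanalytic set.
\begin{enumerate}
\item The spaces $\cAS(X,E)$ and $\cS(X,E)$ have the same elements and the same bounded sets.
\item The correspondence $F\leftrightarrow F^\vee$ defines bornological isomorphisms
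\begin{align*}
\cAS(X_1\times X_2,E)&\cong\cAS(X_1,\cAS(X_2,E)),\\
\cS(X_1\times X_2,E)&\cong\cS(X_1,\cS(X_2,E)).
\end{align*}
\end{enumerate}
\end{theorem}

This is slightly more than is proved in \cite{R25}, where the ultradifferentiable case of general H\"older sets is not treated. We do not consider the supplements of that paper on two-dimensional plots and holomorphic maps.

The proof in \cite{R25} takes the smooth and real analytic identities from \cite{R19}. For $\Eo$ it passes from open sets to Lipschitz sets, then to unions of quadrants, rectilinearizes $X$, and descends along the blowings-up by adapting an estimate of Belotto da Silva, Bierstone, and Chow \cite{BBC}. Boundedness comes from uniform boundedness principles for webbed spaces, and the exponential laws are reduced to those for open domains.

We use none of these steps, and we do not assume the theorems for open sets. Through each point of $X$ runs a polynomial arc $p$ such that $X$ contains a ball of radius proportional to $|t|^m$ about $p(t)$. So the arcs $p(t)+t^mv$ lie in $X$ for small $v$, and for smooth $f$ and $|\alpha|=k$,
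\begin{equation}\label{e:idea}
\p^\alpha f(p(0))=\frac1{(mk)!}\,\p_v^\alpha\,\p_t^{mk}\big|_{t=0}f(p(t)+t^mv).
\end{equation}
The Taylor coefficient on the right is a polynomial of degree at most $k$ in $v$, so $\p_v^\alpha$ may be replaced by a finite difference (Lemma~\ref{l:coef}). It remains to bound the derivatives of $f$ along such arcs uniformly. For this we splice a sequence of arcs into their limit arc, at places where the limit arc has room around it (Lemma~\ref{l:curve}). The price is that $mk$ derivatives along curves control only $k$ derivatives of $f$, and a robust class does not notice this loss. We argue throughout with a bounded set of functions in place of a single one, which gives the bornological statements at no extra cost.

Several ingredients have a history. The arcs are those of Paw{\l}ucki and Ple\'sniak \cite{PP}. They were brought to this problem in \cite{R19}, together with $L$-regular decompositions. Formula \eqref{e:idea} extends to all orders the recovery of derivatives from curves $x+(t^av',t^bv_d)$ in \cite{R19,R22}. Lemma~\ref{l:curve} is a variant of the curve lemmas in \cite{Bom,KM,KMR,R19}; its point is the way the curve is kept inside $X$. The Baire argument in Section~\ref{s:an} is that of \cite{BS}, and Lemma~\ref{l:dual} follows Komatsu's projective description of Roumieu classes \cite{Kom}.

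Besides textbook analysis, we quote Whitney's extension theorem and three classical facts on subanalytic sets, (S1)--(S3) below. These facts are purely geometric. The proof of (S1) uses rectilinearization, but (S1) already enters \cite{R25} through \cite{R19}.

Section~\ref{s:pre} fixes the definitions and reduces Theorem~\ref{t:main}(1) to estimates for derivatives. These are proved in Sections~\ref{s:sm}, \ref{s:an}, and \ref{s:ul}, one class at a time; Section~\ref{s:ul} does not depend on Section~\ref{s:an}. The exponential laws follow in Section~\ref{s:exp}.

\subsection{Notation}
We write $B(x,\rho)$ and $\ol B(x,\rho)$ for open and closed Euclidean balls, $E^*$ for the continuous dual of $E$, and $F^\vee(x)=F(x,\cdot)$. For a set $\cB$ of functions and a curve $c$, put $c^*\cB=\{f\circ c:f\in\cB\}$. The constant $C$ may change from line to line.

\section{Preliminaries}\label{s:pre}

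\subsection{Convenient vector spaces}
A locally convex space $E$ is \emph{convenient} if its Mackey--Cauchy sequences converge. We need one standard consequence \cite[Sections 2 and 3]{KM}: if $g$ maps an open subset of $\R^d$ to $E$ and $\ell\circ g$ is smooth for all $\ell\in E^*$, then $g$ has partial derivatives of all orders in $E$, and bounded linear functionals commute with them. Recall also that weakly bounded sets are bounded.

\subsection{Weight functions}
A \emph{weight function} is a continuous increasing $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(0)=0$, $\omega(2t)=O(\omega(t))$, $\log t=o(\omega(t))$, and $\varphi(s)=\omega(e^s)$ is convex for $s\ge0$. We always assume that $\omega$ is \emph{robust}: $\omega(t^2)\le B\omega(t)+B$ for some $B>1$ and all $t\ge0$. Replacing $\omega$ by $\max\{\omega-\omega(1),0\}$ changes none of the spaces below, so let $\varphi(0)=0$. For integers $j\ge1$ and $k\ge0$ put
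\[
\varphi^*(t)=\sup_{s\ge0}(st-\varphi(s)),\qquad W^{[j]}_k=e^{\varphi^*(jk)/j},\qquad M_k=e^{\varphi^*(k)}.
\]
Since $\varphi^*\ge0$ is convex and $\varphi^*(0)=0$, we have $M_0=1\le M_k$ and $M_kM_l\le M_{k+l}$. The next lemma is our only use of robustness; part (1) is also in \cite{R25}.

\begin{lemma}\label{l:weight}
\begin{enumerate}
\item For each $j$ there is $j'$ with $W^{[j]}_k\le M_{jk}\le e\,W^{[j']}_k$ for all $k$.
\item We have $k!^3\le CM_k$. Hence $\rho^kk!\,M_{jk}\le C_\rho M_{(j+1)k}$ for every $\rho>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Robustness gives $1+\varphi(2s)\le(B+1)(1+\varphi(s))$. By iteration, there is an integer $b$ with $1+\varphi(js)\le j^b(1+\varphi(s))$ for all $j\ge1$ and $s\ge0$. With $j'=j^b$ we get
\[
\varphi^*(jk)\le\sup_{s\ge0}\big(kjs-\varphi(js)/j'\big)+1=\varphi^*(j'k)/j'+1.
\]
This and $W_k^{[j]}=M_{jk}^{1/j}$ prove (1). Also $\varphi(s)=O(s^b)$, so the choice $s=4\log k$ gives $\varphi^*(k)\ge3k\log k-C$. This proves (2).
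\end{proof}

\subsection{The function spaces}
Let $X\subseteq\R^d$ be nonempty, fat, and closed. The derivatives on $X$ of a smooth function are then determined by its restriction to $X$. We use the spaces of \cite{R25}.
\begin{itemize}
\item $\Ci(X)$ is the space of restrictions of functions in $\Ci(\R^d)$, with the quotient topology.
\item $\Co(X)$ is the inductive limit, over the open neighborhoods $U$ of $X$ in $\C^d$, of the Fr\'echet spaces $\cH_\R(U)$ of holomorphic functions that are real on $U\cap\R^d$.
\item $\Eo(X)$ consists of the $f\in\Ci(X)$ such that for each compact $K\subseteq X$ one of the norms $\sup_{x\in K,\,\alpha}|\p^\alpha f(x)|/W^{[j]}_{|\alpha|}$ is finite. Its topology is the projective limit over $K=X\cap\ol B(0,n)$ of the inductive limits over $j$ of the corresponding normed spaces of jets on $K$.
\end{itemize}
From now on $\cS$ is one of these three classes. A function $f:X\to\R$ belongs to $\cAS(X)$ if $f\circ c\in\cS(\R)$ for every $\cS$ curve $c:\R\to X$. For $\cS=\Co$ we also require that $f\circ c\in\Ci(\R)$ for every smooth curve $c$ in $X$. The topology is initial with respect to all these maps $f\mapsto f\circ c$.

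Finally, $\cS(X,E)$ consists of the maps $f:X\to E$ with $\ell\circ f\in\cS(X)$ for all $\ell\in E^*$, with the initial topology for the maps $f\mapsto\ell\circ f$. The space $\cAS(X,E)$ is obtained from $\cAS(X)$ in the same way. A set is bounded in an initial topology if and only if all its images are bounded. Thus \emph{it suffices to prove Theorem~\ref{t:main}(1) for $E=\R$.}

\subsection{H\"older sets and subanalytic sets}
Let $X\subseteq\R^d$ be closed, $\kappa>0$, and $m\ge1$ an integer. A \emph{$(\kappa,m)$-arc} in $X$ is a polynomial curve $p:\R\to\R^d$ with
\[
\ol B(p(t),\kappa|t|^m)\subseteq X\qquad\text{for }|t|\le1.
\]
A \emph{bounded family of arcs} is a set of $(\kappa,m)$-arcs, with common $\kappa$ and $m$, whose degrees and coefficients are bounded. For $x,y\in X^\circ$ let $\delta(x,y)\in[0,\infty]$ be the infimum of the lengths of the paths in $X^\circ$ from $x$ to $y$.

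\begin{definition}
A nonempty closed set $X$ is \emph{tame} if for each compact $K\subseteq X$:
\begin{itemize}
\item[(A)] there is a bounded family $\cP$ of arcs in $X$ with $K\subseteq\{p(0):p\in\cP\}$;
\item[(P)] there are $C,\theta>0$ such that $\delta(x,y)\le C|x-y|^\theta$ for all $x,y\in K\cap X^\circ$ with $|x-y|$ small enough.
\end{itemize}
\end{definition}

Both conditions are local and hold trivially near interior points. Tame sets are fat, and products of tame sets are tame. We will prove Theorem~\ref{t:main} for all tame sets.

A fat closed set $X$ is a \emph{H\"older set} if, for some $\gamma\in(0,1]$, each $a\in\p X$ admits $h,\rho>0$ and orthogonal coordinates in which
\[
y+\{(x',x_d):|x'|<\rho,\ h(|x'|/\rho)^\gamma<x_d<h\}\subseteq X^\circ\quad\text{for all $y\in X$ near $a$.}
\]
For subanalytic sets we refer to \cite{BM}, and we quote the following facts. Here $\Omega\subseteq\R^d$ is bounded, open, and subanalytic.
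\begin{itemize}
\item[(S1)] (Paw{\l}ucki and Ple\'sniak \cite[Theorem 6.4]{PP}.) There are $\kappa>0$, an integer $\mu\ge1$, and polynomial curves $h_x$, $x\in\ol\Omega$, of bounded degree such that $h_x(0)=x$ and $\dist(h_x(t),\R^d\setminus\Omega)\ge\kappa t^\mu$ for $0\le t\le1$.
\item[(S2)] (Kurdyka \cite{Kur}.) There are $L>0$ and subanalytic sets $A_1,\dots,A_\nu$ with union $\Omega$ such that any $x,y\in A_i$ are joined in $A_i$ by a path of length at most $L|x-y|$.
\item[(S3)] ({\L}ojasiewicz's inequality \cite[Section 6]{BM}.) If two compact subanalytic sets $A,A'$ meet, there are $C,\theta>0$ with $\dist(x,A\cap A')\le C\dist(x,A')^\theta$ for all $x\in A$.
\end{itemize}

\begin{proposition}\label{p:tame}
H\"older sets and simple fat closed subanalytic sets are tame.
\end{proposition}

\begin{proof}
Let $X$ be a H\"older set and $a\in\p X$. Put $u=(0,h/2)$ and take an integer $\mu\ge1/\gamma$. If $\kappa$ is small, then $\ol B(y+su,\kappa s^\mu)\subseteq X^\circ$ for $0<s\le1$ and all $y\in X$ near $a$. So the curves $y+t^2u$ give (A). If $x,y\in X^\circ$ are near $a$ and $|x-y|=\kappa s^\mu$, the polygonal path through $x$, $x+su$, $y+su$, $y$ lies in $X^\circ$. This gives (P).

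Let $X$ be simple, fat, closed, and subanalytic. Given $K\subseteq B(0,R)$, put $\Omega=X^\circ\cap B(0,R+1)$, so that $K\subseteq\ol\Omega$. The curves $h_x(t^2)$ from (S1) are $(\kappa/2,2\mu)$-arcs. Their coefficients are bounded because $h_x([0,1])\subseteq\ol\Omega$. This gives (A). With the sets from (S2), we claim that
\begin{equation}\label{e:inner}
\delta(x,y)\le L(|x-z|+|y-z|)\quad\text{for }x\in A_i,\ y\in A_j,\ z\in\ol A_i\cap\ol A_j\cap B(0,R+1).
\end{equation}
For small $\epsilon$, choose a neighborhood $U\subseteq B(z,\epsilon)$ of $z$ with $U\cap X^\circ$ connected, and points $x'\in A_i\cap U$ and $y'\in A_j\cap U$. The function $\delta(x',\cdot)$ is finite and continuous on $U\cap X^\circ$, so its range there is an interval containing $0$. This interval is covered by the images of the $\nu$ sets $A_l\cap U$, and each image has diameter at most $2L\epsilon$. Hence $\delta(x,y)\le L|x-x'|+2\nu L\epsilon+L|y-y'|$, and $\epsilon\to0$ gives \eqref{e:inner}.

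If $x\in A_i\cap K$ and $y\in A_j$ are close enough, then $\ol A_i$ meets $\ol A_j$, and (S3) provides $z\in\ol A_i\cap\ol A_j$ with $|x-z|\le C|x-y|^\theta<1$. Now \eqref{e:inner} gives (P).
\end{proof}

Condition (P) is used through a classical argument of Whitney \cite{Wb}.

\begin{lemma}\label{l:ext}
Let $X$ be tame. If $f\in\Ci(X^\circ)$ and each $\p^\alpha f$ is bounded on bounded sets, then $f$ extends to a smooth function on $\R^d$. The topology of $\Ci(X)$ is that of uniform convergence of each derivative on compact subsets of $X$.
\end{lemma}

\begin{proof}
Let $g=\p^\alpha f$ and let $T^l_xg$ be its Taylor polynomial of order $l$ at $x$. Integrating $l+1$ times along a path in $X^\circ$, we find for close $x,y\in K\cap X^\circ$ that
\[
|g(y)-T^l_xg(y)|\le C\delta(x,y)^{l+1}\le C|x-y|^{\theta(l+1)}.
\]
The case $l=0$ shows that all derivatives extend continuously to $X$, and then the estimate persists on compact subsets of $X$. Given $k$, take $l\ge k$ with $\theta(l+1)\ge k+1$. It follows that $g(y)-T^k_xg(y)=O(|x-y|^{k+1})$ on compact subsets of $X$. By Whitney's extension theorem \cite{Wa}, these conditions, for all $\alpha$ and $k$, imply that $f$ has a smooth extension. In particular, $\Ci(X)$ is complete in the stated topology, which is therefore the quotient topology by the open mapping theorem.
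\end{proof}

We record the case $l=0$. For each compact $K\subseteq X$ there are $C,\theta>0$ and a compact $K'\subseteq X$ such that
\begin{equation}\label{e:hoelder}
|f(x)-f(y)|\le C|x-y|^\theta\sup_{K'}|\nabla f|\quad\text{for close $x,y\in K$ and all }f\in\Ci(X).
\end{equation}

\subsection{Bounded sets}
Put $N_{j,k}=j^kk!$ if $\cS=\Co$ and $N_{j,k}=M_{jk}$ if $\cS=\Eo$. These numbers increase with $j$, and
\begin{equation}\label{e:N}
N_{j,k}N_{j,l}\le N_{j,k+l}\le N_{2j,k}N_{2j,l}.
\end{equation}
A sequence $(a_k)$ in $[0,\infty]$ has \emph{$\cS$-growth} if $a_k\le CN_{j,k}$ for some $C,j$ and all $k$. For $\cS=\Ci$ we only ask that every $a_k$ be finite. Let $\cR$ be the set of sequences $r$ in $[0,\infty)$ such that $\sup_kr_ka_k<\infty$ whenever $(a_k)$ has $\cS$-growth. We set $0\cdot\infty=0$.

\begin{lemma}\label{l:dual}
Let $a_{k,l}\in[0,\infty]$. The sequence $(\max_{k+l=n}a_{k,l})_n$ has $\cS$-growth if and only if $\sup_{k,l}r_kr_la_{k,l}<\infty$ for all $r\in\cR$. In particular, $(a_k)$ has $\cS$-growth if and only if $\sup_kr_ka_k<\infty$ for all $r\in\cR$.
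\end{lemma}

\begin{proof}
For $\Ci$ this is clear, as $\cR$ consists of the finitely supported sequences. In the other cases necessity follows from \eqref{e:N}. If $\cS$-growth fails, \eqref{e:N} gives $k_j,l_j$ with $a_{k_j,l_j}>jN_{j,k_j}N_{j,l_j}$ for each $j$. Let $r_k=1/N_{j,k}$ for the least $j$ with $k\in\{k_j,l_j\}$, and $r_k=0$ if there is no such $j$. For each $i$ we have $r_k\le1/N_{i,k}$ for all but finitely many $k$, so $r\in\cR$. But $r_{k_j}r_{l_j}a_{k_j,l_j}>j$.
\end{proof}

Let $X$ be tame and let $\cB$ be a set of functions $X\to\R$. Consider the conditions:
\begin{itemize}
\item[(i)] $\cB$ is a bounded subset of $\cAS(X)$.
\item[(ii)] $\cB$ \emph{satisfies the $\cS$-estimates}: its elements are continuous on $X$ and smooth on $X^\circ$, and for each compact $K\subseteq X$ the sequence
\[
a_k(\cB,K)=\sup\{|\p^\alpha f(x)|:f\in\cB,\ x\in K\cap X^\circ,\ |\alpha|=k\}
\]
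has $\cS$-growth.
\item[(iii)] $\cB$ is a bounded subset of $\cS(X)$.
\end{itemize}
We will show that they are equivalent. Since single functions form bounded sets, this proves both assertions of Theorem~\ref{t:main}(1). The following implications are routine.

\begin{lemma}\label{l:easy}
We have \textup{(iii)} $\Rightarrow$ \textup{(ii)} $\Rightarrow$ \textup{(i)}. If $\cS\ne\Co$ or $X=\R$, then also \textup{(ii)} $\Rightarrow$ \textup{(iii)}.
\end{lemma}

\begin{proof}
For $r\in\cR$, the seminorm $\sup_{x\in K,\,\alpha}r_{|\alpha|}|\p^\alpha f(x)|$ is continuous on $\cS(X)$. This is clear for $\Ci$. In the other cases it is continuous on each step of the inductive limit, by Cauchy's inequalities or Lemma~\ref{l:weight}(1). So Lemma~\ref{l:dual} gives (iii) $\Rightarrow$ (ii).

Assume (ii). By Lemma~\ref{l:ext}, $\cB$ is a bounded subset of $\Ci(X)$. As $X$ is fat, the estimates hold on all of $K$. For $\Eo$, (iii) now follows from Lemma~\ref{l:weight}(1). For $\Co$ and $X=\R$, the Taylor series give locally uniformly bounded extensions to a common complex neighborhood, which is (iii).

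For (i) it is therefore enough to see that $c^*\cB$ satisfies the $\cS$-estimates on $\R$ for each $\cS$ curve $c$ in $X$. For $\Ci$ and $\Co$ this is the classical estimate for composite functions. For $\Eo$, the chain rule writes $(f\circ c)^{(k)}$ as a sum over the at most $k!$ partitions of a $k$-element set. On a compact interval, for suitable $C\ge1$ and $j$, a partition with blocks of sizes $k_1,\dots,k_l$ contributes at most
\[
d^l\,CM_{jl}\prod_{i=1}^lCM_{jk_i}\le C(dC)^kM_{2jk}.
\]
Lemma~\ref{l:weight}(2) completes the proof.
\end{proof}

\section{Smooth maps}\label{s:sm}

\subsection{A curve lemma}
Let $\cG$ be the Banach space of all $g\in\Ci(\R)$ with
\[
\|g\|=\sup_{s\in\R,\,k\in\N}|g^{(k)}(s)|/k!^3<\infty.
\]
It is closed under products, by the Leibniz rule and $\sum_i\binom ki^{-2}\le3$. It contains the usual cutoff functions built from $e^{-1/t}$, and their products with polynomials, because their derivatives are bounded by $C^{k+1}k!^2$. A \emph{$\cG$-curve} is a curve with components in $\cG$.

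\begin{lemma}\label{l:curve}
Let $(p_j)_{j\ge1}$ be a sequence in a bounded family of arcs in a closed set $X$. There are a $\cG$-curve $c$ in $X$ and, for $n\ge1$, numbers $s_n\in[0,1]$, $\epsilon_n\in(0,1]$ and indices $j_n\ge n/\epsilon_n$ such that
\[
c(s_n+t)=p_{j_n}(\epsilon_nt)\qquad\text{for $t$ near }0.
\]
\end{lemma}

\begin{proof}
Take disjoint open intervals $I_n\subseteq[0,1]$ with centers $s_n$. Choose $\chi_n,\sigma_n\in\cG$ with support in $I_n$ and $\rho_n>0$ such that
\[
0\le\chi_n\le1,\qquad\chi_n(s)=1\ \text{ for }|s-s_n|\le\rho_n,\qquad\sigma_n(s)=s-s_n\ \text{ on }\supp\chi_n.
\]
Put $\epsilon_n=\min\{1,2^{-n}/\|\sigma_n\|\}$ and $\tau=\sum_n\epsilon_n\sigma_n$. Then $\tau\in\cG$ and $|\tau|\le1$.

The $(\kappa,m)$-arcs $p_j$ form a bounded sequence in a finite dimensional space. Let $p$ be a cluster point. It is a $(\kappa,m)$-arc, because $X$ is closed. Choose $j_n\ge n/\epsilon_n$ such that $q_n=p_{j_n}-p$ satisfies
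\[
\max_{|t|\le1}|q_n(t)|\le\min\{2^{-n}/\|\chi_n\|,\ \kappa(\epsilon_n\rho_n)^m\},
\]
and define
\[
c(s)=p(\tau(s))+\sum_n\chi_n(s)\,q_n(\tau(s)).
\]
This is a polynomial in $\tau$ whose coefficients are series that converge absolutely in $\cG$. So $c$ is a $\cG$-curve.

If all $\chi_n$ vanish at $s$, then $c(s)=p(\tau(s))\in X$. If $|s-s_n|\le\rho_n$, then $c(s)=p_{j_n}(\epsilon_n(s-s_n))\in X$. In the remaining case $s\in\supp\chi_n$ and $|s-s_n|>\rho_n$ for some $n$. Then $|\tau(s)|\ge\epsilon_n\rho_n$, so $|c(s)-p(\tau(s))|\le\kappa|\tau(s)|^m$, and again $c(s)\in X$.
\end{proof}

\subsection{Partial derivatives from arcs}
For a polynomial curve $p$ and a given $m\ge1$ we write $p_v(t)=p(t)+t^mv$.

\begin{lemma}\label{l:coef}
Let $f$ be smooth near $x=p(0)$ and let $V\subseteq\R^d$ be a closed ball of radius $\rho$. For $|\alpha|=k$,
\[
|\p^\alpha f(x)|\le\Big(\frac{2e}\rho\Big)^k\frac{k!}{(mk)!}\,\max_{v\in V}\big|(f\circ p_v)^{(mk)}(0)\big|.
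\]
\end{lemma}

\begin{proof}
We may assume $k\ge1$. By Taylor's formula,
\[
f(p_v(t))=\sum_{|\beta|\le k}\frac{t^{m|\beta|}v^\beta}{\beta!}\,\p^\beta f(p(t))+O(t^{m(k+1)}).
\]
So the coefficient $Q(v)$ of $t^{mk}$ is a polynomial of degree at most $k$ in $v$, and $\p^\alpha Q=\p^\alpha f(x)$. In view of the degree, $\p^\alpha Q$ equals the corresponding iterated difference quotient of $Q$ with step $\rho/k$ at the center of $V$. All its nodes lie in $V$. Hence $|\p^\alpha Q|\le(2k/\rho)^k\max_V|Q|$, and $k^k\le e^kk!$.
\end{proof}

For a bounded family $\cP$ of $(\kappa,m)$-arcs, the set $\cP'=\{p_v:p\in\cP,\ |v|\le\kappa/2\}$ is a bounded family of $(\kappa/2,m)$-arcs. Put
\[
b_k(\cB,\cP)=\sup\{|(f\circ p)^{(k)}(0)|:f\in\cB,\ p\in\cP\}.
\]
If the elements of $\cB$ are smooth on $X^\circ$ and $\cP$ is chosen for $K$ by (A), then Lemma~\ref{l:coef} gives
\begin{equation}\label{e:key}
a_k(\cB,K)\le(4e/\kappa)^k\,b_{mk}(\cB,\cP').
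\end{equation}

\subsection{Arc-smooth functions are smooth}

\begin{theorem}\label{t:sm}
Let $X$ be tame and let $\cB$ be a set of functions on $X$. If $c^*\cB$ is a bounded subset of $\Ci(\R)$ for each $\cG$-curve $c$ in $X$, then $\cB$ satisfies the $\Ci$-estimates.
\end{theorem}

\begin{proof}
Let $\cP$ be a bounded family of arcs. Lemma~\ref{l:curve}, applied to a constant sequence, shows that $f\circ p$ is smooth near $0$ for $f\in\cB$ and $p\in\cP$. Moreover, $b_k(\cB,\cP)<\infty$. Otherwise there are $f_j\in\cB$ and $p_j\in\cP$ with $|(f_j\circ p_j)^{(k)}(0)|\ge j^{k+1}$. The curve from Lemma~\ref{l:curve} then satisfies
\[
|(f_{j_n}\circ c)^{(k)}(s_n)|\ge(\epsilon_nj_n)^kj_n\ge n,
\]
contrary to the hypothesis.

Next, each $f\in\cB$ is smooth on $X^\circ$. If $\ol B(x,3\rho)\subseteq X$, the lines $y+tv$ with $|y-x|\le\rho$ and $|v|\le\rho$ form a bounded family of $(\rho,1)$-arcs. So on $B(x,\rho)$ the function $f$ is smooth along lines, and for each $k$ the directional derivatives $d_v^kf$, $|v|\le\rho$, are uniformly bounded. In particular, $f$ is Lipschitz there. On a smaller ball its mollifications $f*\eta_\epsilon$ obey the same bounds, since $d^k_v(f*\eta_\epsilon)=(d^k_vf)*\eta_\epsilon$. By polarization, each of their partial derivatives is bounded independently of $\epsilon$. By the Arzel\`a--Ascoli theorem, $f$ is smooth near $x$.

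Now \eqref{e:key} shows that all $a_k(\cB,K)$ are finite. By Lemma~\ref{l:ext}, $f|_{X^\circ}$ extends continuously to $X$. The extension equals $f$: each point of $X$ is $p(0)$ for an arc $p$, the function $f\circ p$ is continuous at $0$, and $p(t)\in X^\circ$ for $0<t\le1$.
\end{proof}

With Lemma~\ref{l:easy}, this proves that (i), (ii), and (iii) are equivalent for $\cS=\Ci$.

\section{Real analytic maps}\label{s:an}

By Lemma~\ref{l:easy}, the equivalence for $\cS=\Co$ follows from the next theorem.

\begin{theorem}\label{t:an}
Let $X$ be tame. Every bounded subset $\cB$ of $\mathcal{AC}^\omega(X)$ is a bounded subset of $\Co(X)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:sm} and Lemma~\ref{l:ext}, $\cB\subseteq\Ci(X)$. Fix $x\in X$ and a $(\kappa,m)$-arc $p$ with $p(0)=x$. If $x\in X^\circ$, take $p$ constant. For $|v|\le\kappa$, the curve $c(s)=p_v(\sin s)$ is real analytic and lies in $X$, so $c^*\cB$ satisfies the $\Co$-estimates. Composing with $\arcsin$, we see that $f\circ p_v$ is real analytic on $(-1,1)$ for $f\in\cB$, and that there is an integer $j$, depending on $v$, with
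\[
|(f\circ p_v)^{(k)}(0)|\le j^{k+1}k!\qquad\text{for all $k\in\N$ and }f\in\cB.
\]
For fixed $j$, the $v$ with this property form a closed set, because $(f\circ p_v)^{(k)}(0)$ is a polynomial in $v$. By Baire's theorem, one of these sets contains a closed ball of some radius $\rho>0$. Lemma~\ref{l:coef} gives
\[
|\p^\alpha f(x)|\le j\,(2ej^m/\rho)^{|\alpha|}\,|\alpha|!\qquad\text{for all $\alpha$ and }f\in\cB.
\]
So the Taylor series $T_xf$, $f\in\cB$, converge and are uniformly bounded on an open ball $D_x\subseteq\C^d$ with center $x$.

Choose $t_0\in(0,1)$ with $p_v([0,t_0])\subseteq D_x$ for all $|v|\le\kappa$. The functions $T_xf\circ p_v$ and $f\circ p_v$ are real analytic on $[0,t_0]$ and have the same Taylor series at $0$. Hence
\begin{equation}\label{e:agree}
T_xf=f\quad\text{on }\ol B(p(t),\kappa t^m)\qquad\text{for }0<t\le t_0.
\end{equation}
Applied to interior points $x$, this shows that $f$ is real analytic on $X^\circ$. For general $x$, condition (P) yields $\rho_x>0$, less than the radius of $D_x$ and independent of $f$, such that $B(x,\rho_x)\cap X^\circ$ lies in one connected component of $D_x\cap X^\circ$. This component contains $p(t)$ for small $t>0$. By \eqref{e:agree}, the identity theorem, and continuity, $T_xf=f$ on $X\cap B(x,\rho_x)$.

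Let $U_x\subseteq\C^d$ be the open ball with center $x$ and radius $\rho_x/2$. Suppose that $U_x$ meets $U_y$, where $\rho_y\le\rho_x$. Then $y\in X\cap B(x,\rho_x)$. Since $X$ is fat, $T_xf$ and $T_yf$ have the same derivatives at $y$, so they agree on the convex set $D_x\cap D_y$. Thus the functions $T_xf|_{U_x}$ glue to a holomorphic extension of $f$ to $U=\bigcup_xU_x$. These extensions form a bounded subset of $\cH_\R(U)$.
\end{proof}

\section{Ultradifferentiable maps}\label{s:ul}

\begin{theorem}\label{t:ul}
Let $X$ be tame and $\omega$ robust. Every bounded subset $\cB$ of $\mathcal{AE}^{\{\omega\}}(X)$ satisfies the $\Eo$-estimates.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:weight}, every $\cG$-curve $c$ in $X$ is of class $\Eo$. So $c^*\cB$ satisfies the $\Eo$-estimates, by Lemma~\ref{l:easy}. In particular, Theorem~\ref{t:sm} applies, and the elements of $\cB$ are continuous on $X$ and smooth on $X^\circ$.

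We claim that $b_k(\cB,\cP)$ has $\Eo$-growth for each bounded family $\cP$ of arcs. If not, then, since $j^{k+1}M_{jk}\le C_jM_{(j+1)k}$, there are $f_j\in\cB$, $p_j\in\cP$, and $k_j\in\N$ with
\[
|(f_j\circ p_j)^{(k_j)}(0)|\ge j^{k_j+1}M_{jk_j}\qquad\text{for all }j\ge1.
\]
Let $c$ be the curve from Lemma~\ref{l:curve}. For $j=j_n$ and $k=k_j$ we obtain
\[
|(f_j\circ c)^{(k)}(s_n)|\ge(\epsilon_nj)^k\,j\,M_{jk}\ge nM_{nk}.
\]
As $n$ is arbitrary, this contradicts the $\Eo$-estimates for $c^*\cB$ on $[0,1]$.

Given $K$, choose $\cP$ by (A) and apply the claim to $\cP'$. By \eqref{e:key} and Lemma~\ref{l:weight}(2), for some $j$,
\[
a_k(\cB,K)\le C(4e/\kappa)^kM_{jmk}\le CM_{(jm+1)k}.\qedhere
\]
\end{proof}

So (i), (ii), and (iii) are equivalent for all three classes and all tame sets. With Proposition~\ref{p:tame}, this proves Theorem~\ref{t:main}(1).

\section{Exponential laws}\label{s:exp}

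Let $X_1,X_2$ be tame, and let $Z$ be either $\cS(X_2,E)$ or $\cAS(X_2,E)$. In both cases a set of maps is bounded in $Z$ if and only if its image under each $\ell\in E^*$ satisfies the $\cS$-estimates. The space $Z$ is convenient. Indeed, a Mackey--Cauchy sequence in $Z$ converges pointwise, because $E$ is convenient. It then converges in $Z$, because the estimates pass to pointwise limits, by \eqref{e:hoelder} and the Arzel\`a--Ascoli theorem.

Theorem~\ref{t:main}(1) applies to $Z$-valued maps on $X_1$ and to $E$-valued maps on the tame set $X_1\times X_2$. So both parts of Theorem~\ref{t:main}(2) follow from the next statement.

\begin{theorem}
A set $\cB$ of maps $X_1\times X_2\to E$ is a bounded subset of $\cS(X_1\times X_2,E)$ if and only if $\cB^\vee=\{F^\vee:F\in\cB\}$ is a bounded subset of $\cS(X_1,Z)$.
\end{theorem}

\begin{proof}
Note that $\cR$ is closed under maxima and contains the finitely supported sequences. By (ii) and Lemma~\ref{l:dual}, the first condition means the following. For $\ell\in E^*$ and $F\in\cB$, the function $\ell\circ F$ is continuous on $X_1\times X_2$ and smooth in the interior, and for all $r,r'\in\cR$ and all bounded $Y_i\subseteq X_i^\circ$,
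\begin{equation}\label{e:two}
\sup_{F\in\cB}\ \sup_{\alpha,\beta}\ \sup_{Y_1\times Y_2}r_{|\alpha|}r'_{|\beta|}\,|\p_x^\alpha\p_y^\beta(\ell\circ F)|<\infty.
\end{equation}

Assume this. Then $\ell\circ F\in\Ci(X_1\times X_2)$, and $F^\vee$ maps $X_1$ to $Z$. For $x\in X_1^\circ$ put $F_\alpha(x)=\p_x^\alpha F(x,\cdot)$; the derivatives exist since $E$ is convenient. By \eqref{e:two} and Lemma~\ref{l:dual},
\begin{equation}\label{e:one}
\{r_{|\alpha|}F_\alpha(x):F\in\cB,\ \alpha\in\N^{d_1},\ x\in Y_1\}\quad\text{is a bounded subset of }Z,
\end{equation}
where $X_1\subseteq\R^{d_1}$. Apply Taylor's formula and \eqref{e:hoelder} to the functions $\p_x^\alpha\p_y^\beta(\ell\circ F)(\cdot,y)$. With \eqref{e:two}, they show that the quotients
\[
\frac{F_\alpha(x+he_i)-F_\alpha(x)-hF_{\alpha+e_i}(x)}{h^2}\qquad\text{and}\qquad\frac{F^\vee(x)-F^\vee(x')}{|x-x'|^\theta}
\]
are bounded in $Z$: the first for fixed $\alpha$ and $x\in X_1^\circ$ and small $h\neq0$, the second for close $x\ne x'$ in a compact subset of $X_1$. Hence, for $\lambda\in Z^*$, the function $\lambda\circ F^\vee$ is continuous on $X_1$ and has the partial derivatives $\lambda\circ F_\alpha$ on $X_1^\circ$. They are locally bounded by \eqref{e:one}, so $\lambda\circ F^\vee$ is smooth there. By \eqref{e:one} and Lemma~\ref{l:dual}, these functions satisfy the $\cS$-estimates. Thus $\cB^\vee$ is bounded in $\cS(X_1,Z)$.

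Conversely, let $\cB^\vee$ be bounded in $\cS(X_1,Z)$. Since $Z$ is convenient, the derivatives $F_\alpha=\p^\alpha F^\vee:X_1^\circ\to Z$ exist. The set in \eqref{e:one} is weakly bounded, hence bounded. For $\ell\in E^*$ put
\[
u_{\alpha,\beta}(x,y)=\p^\beta(\ell\circ F_\alpha(x))(y),\qquad(x,y)\in X_1^\circ\times X_2^\circ.
\]
Then $\p_{y_i}u_{\alpha,\beta}=u_{\alpha,\beta+e_i}$. Also $\p_{x_i}u_{\alpha,\beta}=u_{\alpha+e_i,\beta}$, because $g\mapsto\p^\beta(\ell\circ g)(y)$ is a bounded functional on $Z$. By \eqref{e:one}, all $u_{\alpha,\beta}$ are locally bounded, so $\ell\circ F=u_{0,0}$ is smooth in the interior, and \eqref{e:one} implies \eqref{e:two}.

Finally, $\ell\circ F$ is continuous in $x$ on $X_1$, since $g\mapsto\ell(g(y))$ belongs to $Z^*$. For compact $K\subseteq X_1$, the set $F^\vee(K)$ is weakly bounded, hence bounded, in $Z$. By \eqref{e:hoelder}, the functions $\ell\circ F(x,\cdot)$, $x\in K$, are equicontinuous. So $\ell\circ F$ is continuous on $X_1\times X_2$.
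\end{proof}

\begin{thebibliography}{99}

\bibitem{BBC} A.~Belotto da Silva, E.~Bierstone, and M.~Chow, \emph{Composite quasianalytic functions}, Compos. Math. \textbf{154} (2018), 1960--1973.

\bibitem{BM} E.~Bierstone and P.~D. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{67} (1988), 5--42.

\bibitem{BS} J.~Bochnak and J.~Siciak, \emph{Analytic functions in topological vector spaces}, Studia Math. \textbf{39} (1971), 77--112.

\bibitem{Bom} J.~Boman, \emph{Differentiability of a function and of its compositions with functions of one variable}, Math. Scand. \textbf{20} (1967), 249--268.

\bibitem{Kom} H.~Komatsu, \emph{Ultradistributions. III. Vector valued ultradistributions and the theory of kernels}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 653--717.

\bibitem{Kri} A.~Kriegl, \emph{Remarks on germs in infinite dimensions}, Acta Math. Univ. Comenian. \textbf{66} (1997), 117--134.

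\bibitem{KM} A.~Kriegl and P.~W. Michor, \emph{The convenient setting of global analysis}, Math. Surveys Monogr., vol.~53, Amer. Math. Soc., 1997.

\bibitem{KMR} A.~Kriegl, P.~W. Michor, and A.~Rainer, \emph{The convenient setting for non-quasianalytic Denjoy--Carleman differentiable mappings}, J. Funct. Anal. \textbf{256} (2009), 3510--3544.

\bibitem{Kur} K.~Kurdyka, \emph{On a subanalytic stratification satisfying a Whitney property with exponent 1}, Real algebraic geometry (Rennes, 1991), Lecture Notes in Math., vol.~1524, Springer, 1992, pp.~316--322.

\bibitem{PP} W.~Paw{\l}ucki and W.~Ple\'sniak, \emph{Markov's inequality and $C^\infty$ functions on sets with polynomial cusps}, Math. Ann. \textbf{275} (1986), 467--480.

\bibitem{R19} A.~Rainer, \emph{Arc-smooth functions on closed sets}, Compos. Math. \textbf{155} (2019), 645--680.

\bibitem{R22} A.~Rainer, \emph{Arc-smooth functions and cuspidality of sets}, arXiv:2112.14163.

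\bibitem{R24} A.~Rainer, \emph{On real analytic functions on closed subanalytic domains}, arXiv:2311.03014.

\bibitem{R25} A.~Rainer, \emph{On spaces of arc-smooth maps}, arXiv:2503.07023.

\bibitem{Wa} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem{Wb} H.~Whitney, \emph{Functions differentiable on the boundaries of regions}, Ann. of Math. (2) \textbf{35} (1934), 482--485.

\end{thebibliography}

\end{document}
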